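\documentclass[pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Universal escape after an interaction quench, with and without scattering states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sudden change of the contact interaction in a localized cloud can set particles free.
Doggen and Kinnunen argued that this happens if the interaction is switched off completely and the external potential has scattering states.
Here we prove a quantitative version that needs neither condition.
For any fixed number of particles in one dimension and any quench $g\to g'$, the mean number of particles beyond the distance $2kt$ is asymptotically $(1-g'/g)^2\cC/3\pi k^3$ at large $k$, where $\cC$ is Tan's contact.
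This law holds uniformly in time for a finite well, and up to times superexponential in $k$ for every realization of Gaussian-correlated disorder.
For this disorder and $g'=0$ we also prove a converse bound.
Almost surely, the number of particles beyond $t^\nu$, $0<\nu\le1$, is $(\ln t)^{-3+o(1)}$, and the mean square displacement is $t^2/(\ln t)^{1+o(1)}$.
The spreading is thus nearly ballistic, although the fraction of the cloud taking part in it tends to zero.
\end{abstract}

\maketitle

\section{Introduction}

The interaction between ultracold atoms can be changed much faster than the atoms move through their trap, which makes interaction quenches a natural probe of transport and localization.
For zero-range interactions there is reason to expect a universal response, because the momentum distribution has the tail \cite{Olshanii,Tan,Barth}
\begin{equation}
 n_q\sim\cC/q^4\qquad(q\to\infty), \label{tan}
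\end{equation}
where $\cC$ is the contact.

Doggen and Kinnunen \cite{DK} observed that this tail populates the scattering states of the external potential when the interaction is switched off, so that part of the cloud escapes.
They illustrated this \emph{quench-induced delocalization} numerically for a finite well and for Gaussian-correlated disorder.
Their argument uses single-particle eigenstates, and they left open whether the effect persists if the particles still interact after the quench.

Later work has treated special cases of this question.
Corson and Bohn \cite{Corson} solved the quench between arbitrary scattering lengths for two particles in free space.
They found a ballistic wave whose amplitude is set by the contact and by the change of coupling, and they studied its passage through an optical lattice numerically and semiclassically.
In the homogeneous, integrable Lieb-Liniger gas, a quench from the ideal condensate produces a $q^{-4}$ tail of rapidities \cite{DeNardis}, which is distinct from the tail due to the final contact \cite{Bouchoule}.
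These results do not cover an interacting many-particle cloud in an external potential at long times.

Disorder raises a second question.
One-dimensional random potentials typically have no scattering states at any energy, even when they are correlated \cite{GMP,KKS}.
What, then, is left of the effect?
A broad distribution of localization lengths is known to produce slowly decaying density profiles \cite{SanchezPalencia,Piraud}, and special energies at which the localization length diverges produce growing moments \cite{DLS,Krapivsky}.
A pure point spectrum excludes ballistic motion \cite{Simon}, but in a specially constructed lattice model the mean square displacement exceeds $t^2/\ln t$ along a sequence of times \cite{delRio}.

In this work we answer both questions.
We prove a universal law for the outgoing density that holds for any particle number, any statistics and any finite final coupling.
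It requires neither integrability nor an assumption of dephasing.
For the correlated disorder of Ref.\ \cite{DK}, it implies that the mean square displacement exceeds $t^2/\ln t$ at \emph{all} late times and in \emph{every} realization.
For the quench to zero interaction we prove an upper bound that matches up to a power of $\ln\ln t$.

We state the results in Sect.\ \ref{sec_results} and derive the escape law in Sect.\ \ref{sec_methods}.
Sect.\ \ref{sec_well} deals with the finite well and Sect.\ \ref{sec_disorder} with disorder.
Sect.\ \ref{sec_conclusions} discusses the scope of the results.

\section{Delocalization after a general quench} \label{sec_results}

We use units $\hbar=2m=1$, so that a particle of momentum $k$ has velocity $2k$.
Before the quench, $N\ge2$ particles on the line are described by
\begin{equation}
 \cH=\sum_i h_i+\sum_{i<j}g_{ij}\,\delta(x_i-x_j),\qquad h=-\partial_x^2+V(x),
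\end{equation}
with $V$ real and bounded.
At $t=0$ the couplings jump to other real values $g'_{ij}$, giving the Hamiltonian $\cH'$.
We work in all of $L^2(\mathbb{R}^N)$, which covers bosons, fermions and mixtures of equal mass.

For a pair $i<j$, let $r=x_i-x_j$ and $X=(x_i+x_j)/2$, and let $\bm y$ denote the remaining coordinates.
The restriction $\gamma_{ij}u$ of a function $u$ to $r=0$ obeys the standard trace inequality
\begin{equation}
 \|\gamma_{ij}u\|^2\le\|u\|\,\|\nabla u\|. \label{trace}
\end{equation}
Hence $\cH$ and $\cH'$ are defined by quadratic forms on the Sobolev space $H^1$, and they are bounded below.

We assume that the normalized initial state satisfies
\begin{equation}
 \Psi\in D(\cH),\qquad\langle\Psi|\,|\bm x|^3\,|\Psi\rangle<\infty. \label{initial}
\end{equation}
The first condition says that the energy variance before the quench is finite.
Any exponentially localized eigenstate of $\cH$ qualifies.
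So does an eigenstate prepared in an additional harmonic trap that is removed at $t=0$.

The strength of the quench is measured by
\begin{equation}
 \cC_*=\frac12\sum_{i<j}(g'_{ij}-g_{ij})^2\,\|\gamma_{ij}\Psi\|^2 .
\end{equation}
For a common coupling $g\ne0$ this equals $(1-g'/g)^2\cC$, if $n_q$ in Eq.\ (\ref{tan}) is normalized by $\int n_q\,dq/2\pi=N$.
With $\Psi(t)=e^{-it\cH'}\Psi$, the mean number of particles beyond a distance $L$ is
\begin{equation}
 \cN(L,t)=\sum_i\|1_{|x_i|>L}\Psi(t)\|^2 .
\end{equation}

The mechanism is the one found for two particles in Ref.\ \cite{Corson}.
The initial state has the wrong cusp for $\cH'$, and the mismatch is radiated as fast pairs.
The following theorem says that neither the other particles nor the potential stop these pairs.

\begin{theorem}\label{thm1}
Assume Eq.\ (\ref{initial}), and define $T(k)$ according to one of the following cases.
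\begin{enumerate}
\item[(a)] If $|V(x)|\le B(1+|x|)^{-1-\epsilon}$ for some $\epsilon>0$, let $T(k)=\infty$.
\item[(b)] If $V$ and each of its derivatives are bounded, let $T(k)$ be any fixed positive power of $k$.
\item[(c)] If $V$ is entire and $|V(x+iy)|\le Be^{y^2/2\xi^2}$, let $T(k)=\exp(\xi k\sqrt{\ln k}/200)$.
\end{enumerate}
Then, as $k\to\infty$ and uniformly for $1\le t\le T(k)$,
\begin{equation}
 \cN(2kt,t)=\frac{\cC_*+o(1)}{3\pi k^3}. \label{law}
\end{equation}
Except with probability $o(k^{-3})$, either no particle is outside $[-2kt,2kt]$, or exactly two are, one on each side.
\end{theorem}

Case (c) contains the correlated disorder of Ref.\ \cite{DK}, taken as a function of a continuous position:
\begin{equation}
 V(x)=\sum_{n\in\mathbb{Z}}\mathcal{W}_n\,v(x-n),\qquad v(x)=\frac{e^{-x^2/2\xi^2}}{\sqrt{\pi\xi}}. \label{disorder}
\end{equation}
The $\mathcal{W}_n$ are independent and uniform in $[-W/2,W/2]$, with $W>0$.
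We introduce the moments and two momentum scales,
\begin{equation}
 \mathcal{M}_\mu(t)=\sum_i\langle\Psi(t)|\,|x_i|^\mu\,|\Psi(t)\rangle,\qquad
 k_+=\frac{\ln t}{\sqrt{\ln\ln t}},\qquad k_-=\frac{\ln t}{\ln\ln t}.
\end{equation}

\begin{theorem}\label{thm2}
Let $V$ be given by Eq.\ (\ref{disorder}), and let $\Psi$, which may depend on the realization, satisfy Eq.\ (\ref{initial}) with $\cC_*>0$.
Fix $0<\nu\le1$ and $0<\mu<3$.
\begin{enumerate}
\item[(i)] For every realization and any final couplings, there is $c>0$ such that for all large $t$
\[
 \cN(t^\nu,t)\ge c\,k_+^{-3},\qquad\mathcal{M}_\mu(t)\ge c\,t^\mu k_+^{\mu-3}.
\]
\item[(ii)] If all $g'_{ij}=0$, then almost surely there is $C<\infty$ such that for all large $t$
\[
 \cN(t^\nu,t)\le C\,k_-^{-3},\qquad\mathcal{M}_\mu(t)\le C\,t^\mu k_-^{\mu-3}.
\]
\end{enumerate}
In the latter case, therefore, $\cN(t^\nu,t)=(\ln t)^{-3+o(1)}$ and $\mathcal{M}_2(t)=t^2/(\ln t)^{1+o(1)}$.
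\end{theorem}

\section{Methods} \label{sec_methods}

We split $\Psi$ into a slow and a fast component according to its energy \emph{after} the quench.
Let $K$ be $\cH'$ plus a constant, chosen so that $K\ge0$.
This changes $\Psi(t)$ only by a phase, which we ignore.
Fix a smooth even function $0\le F\le1$ that equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$, and write
\begin{equation}
 \Psi=F(4\sqrt K/k)\Psi+f(K/k^2)\Psi,\qquad f(\lambda)=1-F(4\sqrt\lambda). \label{split}
\end{equation}
Below, $c$ and $C$ are positive constants independent of the large parameters, and $O(a^{-\infty})$ means $O(a^{-n})$ for every $n$.
Error terms for states are meant in norm, and Fourier transforms are unitary.

\subsection{The slow component}

States of bounded energy have a bounded velocity.
We prove this with the wave-equation method of Cheeger, Gromov and Taylor \cite{CGT}.

\begin{lemma}\label{cone}
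Let $\kappa>0$ and $t\ge0$, and let the sets $\Omega,\Omega'\subset\mathbb{R}^N$ be a distance at least $d\ge4\kappa t$ apart. Then
$\|1_\Omega\,e^{-itK}F(\sqrt K/\kappa)\,1_{\Omega'}\|=O((\kappa d)^{-\infty})$.
This holds for any $N\ge1$.
\end{lemma}

\begin{proof}
For a bounded potential the wave equation has propagation speed one, so $1_\Omega\cos(s\sqrt K)1_{\Omega'}=0$ for $|s|<d$.
The same is true with contact interactions.
Indeed, if $\delta$ is replaced by narrowing bumps, the quadratic forms converge uniformly on the unit ball of $H^1$.
The resolvents then converge in norm, and the cosines converge strongly.

The function $G(\lambda)=e^{-it\lambda^2}F(\lambda/\kappa)$ is even, so
\[
 G(\sqrt K)=\int\frac{ds}{\sqrt{2\pi}}\,\hat G(s)\cos(s\sqrt K),\qquad
 \hat G(s)=\kappa\int\frac{d\sigma}{\sqrt{2\pi}}\,F(\sigma)\,e^{-i(\kappa s\sigma+\kappa^2t\sigma^2)}.
\]
Only $|s|\ge d$ contributes.
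There the first derivative of the phase is at least $\kappa|s|/2$ in modulus, and the second is at most $\kappa|s|/2$.
Repeated integration by parts gives $\hat G(s)=\kappa\,O((\kappa|s|)^{-\infty})$, and integrating over $s$ proves the claim.
\end{proof}

Let $\mathcal{O}$ be the set of configurations in which some $|x_i|>2kt$.
By Eq.\ (\ref{initial}), the part of $\Psi$ with $|\bm x|>kt$ has norm $o((kt)^{-3/2})$.
To the remaining part we apply Lemma \ref{cone} with $\kappa=k/4$ and $d=kt$.
Uniformly in $t\ge1$, this gives
\begin{equation}
 \|1_{\mathcal{O}}\,e^{-itK}F(4\sqrt K/k)\Psi\|=o(k^{-3/2}). \label{slow}
\end{equation}

\subsection{The fast component}

For $\chi\in L^2(\mathbb{R})$ and $A\in L^2(\mathbb{R}^{N-1})$ we define the pair state
\begin{equation}
 \Phi_k^{ij}[\chi,A]=k^{1/2}\chi(kr)\,A(X,\bm y),
\end{equation}
whose norm is $\|\chi\|\,\|A\|$.
Its relative momentum is $q=ks$, where $s$ is distributed according to $|\hat\chi(s)|^2$.

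\begin{lemma}\label{fast}
Let $\hat\chi_f(s)=(2\pi)^{-1/2}f(2s^2)/2s^2$. Then
\begin{equation}
 f(K/k^2)\Psi=k^{-3/2}\sum_{i<j}(g'_{ij}-g_{ij})\,\Phi_k^{ij}[\chi_f,\gamma_{ij}\Psi]+o(k^{-3/2}).
\end{equation}
\end{lemma}

\begin{proof}
Since $\Psi\in D(\cH)$, the distribution $K\Psi$ is the sum of an $L^2$ function and
$S=\sum_{i<j}(g'_{ij}-g_{ij})\,\delta(x_i-x_j)\,\gamma_{ij}\Psi$.
Let $K_0=-\nabla^2$, $R=(K+k^2)^{-1}$ and $R_0=(K_0+k^2)^{-1}$.
Eq.\ (\ref{trace}) gives $\|\gamma_{ij}R_0^{1/2}\|\le k^{-1/2}$.
Hence $\|R_0^{1/2}S\|=O(k^{-1/2})$ and $R=R_0^{1/2}[1+O(1/k)]R_0^{1/2}$.
It follows that
\[
 \|k^2R-k^2R_0\|=O(1/k),\qquad RK\Psi=R_0S+O(k^{-2}),\qquad\|R_0S\|=O(k^{-3/2}).
\]

The function $G(\lambda)=f(\lambda)(1+\lambda)/\lambda$ is a uniform limit of polynomials in $(1+\lambda)^{-1}$ on $[0,\infty)$.
Therefore $\|G(K/k^2)-G(K_0/k^2)\|\to0$, and
\[
 f(K/k^2)\Psi=G(K/k^2)RK\Psi=f(K_0/k^2)K_0^{-1}S+o(k^{-3/2}).
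\]

In the term of $S$ belonging to the pair $ij$, write $K_0=2q^2+K_\perp$, where $K_\perp\ge0$ acts on $X$ and $\bm y$.
The Fourier transform of $\delta(r)$ is $(2\pi)^{-1/2}$.
After the substitution $q=ks$, the multiplier is $k^{-2}f(\lambda)/\lambda$ with $\lambda=2s^2+K_\perp/k^2$.
Since $f(\lambda)/\lambda\le C/(1+s^2)$, dominated convergence allows us to drop $K_\perp/k^2$.
\end{proof}

Together with Eq.\ (\ref{slow}), this already shows that for every bounded $V$
\begin{equation}
 \cN(2kt,t)\le Ck^{-3}\qquad(k\ge1,\ t\ge1). \label{apriori}
\end{equation}
Note that $\hat\chi_f(s)=0$ for $|s|\le1/12$, and that $f(2s^2)=1$ for $|s|\ge1$.

\subsection{Motion of a fast pair}

As in long-range scattering theory \cite{Isozaki}, we follow the pair using modified plane waves:
\begin{equation}
 u_p(x)=\exp\Big[ipx+i\int_0^xw(x',p)\,dx'\Big],\qquad
 (h-p^2)u_p=\rho\,u_p,\qquad\rho=2pw+w^2-iw'+V. \label{wkb}
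\end{equation}
In case (a) we take $w=0$.
In cases (b) and (c) we construct in Sect.\ \ref{sec_flight}, for each large $k$, a function $w$ that is smooth in $x$ and holomorphic in $|p|>k/20$, with
\begin{equation}
 \sup|w|\le Ck^{-9/10},\qquad\sup|\rho|=o\big(k^{-3/2}T(k)^{-2}\big). \label{wbounds}
\end{equation}
For real $p$ we have $2(p+\mathrm{Re}\,w)\,\mathrm{Im}\,w=\mathrm{Re}\,w'+\mathrm{Im}\,\rho$.
Thus $\mathrm{Im}\,w$ is the derivative of $\frac12\ln|p+\mathrm{Re}\,w|$ up to $O(|\rho|/k)$, and $u_p$ is uniformly bounded for $|x|\le CkT(k)$.

\begin{lemma}\label{pair}
Let $\hat\chi$ be supported in $[\alpha,\beta]$, where $1/12\le\alpha<\beta<\infty$.
Let $\Omega_t$ be the set of configurations in which $x_1$ and $-x_2$ lie in $(2\alpha kt,2\beta kt)$ and $|\bm y|<kt/12$.
In each case of Theorem \ref{thm1},
\[
 \sup_{1\le t\le T(k)}\big\|(1-1_{\Omega_t})\,e^{-it\cH'}\Phi_k^{12}[\chi,A]\big\|\to0\qquad(k\to\infty).
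\]
\end{lemma}

\begin{proof}
The statement is stable under sums and $L^2$ limits of $\chi$ and $A$.
We may therefore assume that $\hat\chi\in C_c^\infty(\alpha,\beta)$ and $A=a(X)\zeta(\bm y)$, with $\hat a\in C_c^\infty$ and $\zeta=F(\sqrt{K_y}/\kappa_0)\zeta_0$.
Here $\zeta_0$ has compact support, $\kappa_0$ is fixed, and $K_y\ge0$ is the interacting Hamiltonian $\cH'_y$ of the other $N-2$ particles plus a constant.
We write $\zeta(t)=e^{-it\cH'_y}\zeta$; for $N=2$ this factor is absent.
Set $\tau=k^{-3/4}$.

\emph{Step 1: leaving the cloud.}
Let $\Phi^0(t)=\chi_k(r,t)\,a(X,t)\,\zeta(t)$ be the state in which particles 1 and 2 evolve freely, and let $D(t)=e^{-it\cH'}\Phi_k^{12}-\Phi^0(t)$.
Energy conservation gives $\|\nabla D\|\le Ck$, so $\|\gamma_{ij}D\|\le Ck^{1/2}$ by Eq.\ (\ref{trace}).
The two evolutions differ by $V(x_1)+V(x_2)$ and by the contact terms involving particle 1 or 2.
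Hence
\[
 \frac{d}{dt}\|D\|^2\le C+Ck^{1/2}\sum_{i\le2,\ j>i}\|\gamma_{ij}\Phi^0\|.
\]
Since $\hat\chi$ vanishes near $s=0$, integration by parts gives
$\|\gamma_{12}\Phi^0\|=C|\chi_k(0,t)|\le Ck^{1/2}(1+k^2t)^{-2}$.
For $j\ge3$, integrating first over the position of the other fast particle gives
$\|\gamma_{ij}\Phi^0\|\le\|\chi\|\,\|\zeta\|\sup_X|a(X,t)|\le C$.
Therefore
\[
 \|D(\tau)\|^2\le C(k^{1/2}\tau+k^{-1})\to0 .
\]

\emph{Step 2: an approximate solution for $t\ge\tau$.}
The momentum amplitude of the pair is
\[
 b_k(p_1,p_2)=k^{-1/2}\,\hat\chi\Big(\frac{p_1-p_2}{2k}\Big)\,\hat a(p_1+p_2).
\]
This function and each of its derivatives have $L^1$ norm $O(k^{1/2})$.
For large $k$ it is supported where $p_1/k$ and $-p_2/k$ lie in a fixed compact interval $I\subset(\alpha,\beta)$.
Choose $\theta\in C_c^\infty(\alpha,\beta)$ equal to $1$ near $I$, and $\theta_0\in C_c^\infty(-\frac1{12},\frac1{12})$ equal to $1$ near $0$, both with values in $[0,1]$.
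Define
\begin{align*}
 Z(t)&=\int\frac{dp_1dp_2}{2\pi}\,b_k(p_1,p_2)\,u_{p_1}(x_1)\,u_{p_2}(x_2)\,e^{-it(p_1^2+p_2^2)},\\
 \Phi^1(t)&=\theta\Big(\frac{x_1}{2kt}\Big)\,\theta\Big(\frac{-x_2}{2kt}\Big)\,\theta_0\Big(\frac{|\bm y|}{kt}\Big)\,Z(t)\,\zeta(t).
\end{align*}
The state $\Phi^1(t)$ is supported in $\Omega_t$, where particles 1 and 2 touch no other particle.
Smooth cutoffs preserve the domain of $\cH'_y$, so $\Phi^1(t)\in D(\cH')$.

\emph{Step 3: matching at $t=\tau$.}
Consider the one-particle operator with kernel $\theta(x/2k\tau)[u_p(x)-e^{ipx}]$, $p\in kI$.
The kernel is $O(k^{1/4-9/10})$ on a set of area $O(k^{5/4})$, so the Hilbert-Schmidt norm is $O(k^{-1/40})$.
The same holds for particle 2.
We may thus replace $u_p$ by $e^{ipx}$ in $\Phi^1(\tau)$ with an error $o(1)$, which leaves $\Phi^0(\tau)$ multiplied by the cutoffs.

In $\Phi^0(\tau)$, the coordinates $X$ and $\bm y$ stay of order one while $k\tau\to\infty$.
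Since $k^2\tau\to\infty$, the free relative motion gives $r/4k\tau$ the limiting distribution $|\hat\chi|^2$.
The cutoffs therefore remove only $o(1)$, and $\Phi^1(\tau)=\Phi^0(\tau)+o(1)$.

\emph{Step 4: the error for $t\ge\tau$.}
By Duhamel's formula it remains to show that
\begin{equation}
 \int_\tau^{T(k)}\|(\cH'-i\partial_t)\Phi^1(t)\|\,dt\to0. \label{duhamel}
\end{equation}
The integrand consists of terms in which a cutoff is differentiated and terms containing $\rho$.
Since $kt\ge k^{1/4}$, powers of $k$ and $t$ can be absorbed into $O((kt)^{-\infty})$.

Where $\theta(x_1/2kt)$ varies, we have $|x_1-2p_1t|\ge ckt$ and $|x_1|\le Ckt$.
By Eq.\ (\ref{wbounds}) and Cauchy's estimates, all $p$-derivatives of $\int_0^{x_1}w\,dx'$ are $o(kt)$.
The full phase in $Z$ thus has a $p_1$-derivative of modulus at least $ckt$, and higher derivatives of size $O(kt)$.
As $u_p$ is bounded, integration by parts in $p_1$ shows that $Z$ and $\nabla Z$ are $O((kt)^{-\infty})$ there.
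The same applies to $x_2$.

Where $\theta_0$ varies, we have $|\bm y|\ge ckt$.
On any such region, Lemma \ref{cone} with $\kappa=\kappa_0$ shows that $\zeta(t)$ has norm $O((kt)^{-\infty})$.
So does $\nabla\zeta(t)$, because for a smooth real cutoff $\sigma$ the quadratic form of $K_y$ and Eq.\ (\ref{trace}) give
\[
 \|\nabla(\sigma\zeta)\|^2\le2\,\mathrm{Re}\langle\sigma^2\zeta|K_y\zeta\rangle+2\|\zeta\nabla\sigma\|^2+C\|\sigma\zeta\|^2,
\]
and $\|K_y\zeta(t)\|$ is constant.
All cutoff terms therefore contribute $o(1)$ to Eq.\ (\ref{duhamel}).

In case (a) the remaining term is $[V(x_1)+V(x_2)]\Phi^1$.
Its norm is at most $C(kt)^{-1-\epsilon}$, and the integral of this up to infinity is $o(1)$.
In cases (b) and (c), the pair factor of the remaining term is bounded by $Ck^{1/2}\sup|\rho|$ on a set of area $O(k^2t^2)$.
Its contribution is at most $Ck^{3/2}T(k)^2\sup|\rho|$, which is $o(1)$ by Eq.\ (\ref{wbounds}).
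\end{proof}

\subsection{The escape law}

We can now prove Theorem \ref{thm1}.
In Lemma \ref{fast}, split $\hat\chi_f$ into its parts with $1/12\le\pm s\le1$, with $1\le\pm s\le\beta$, and with $|s|>\beta$.
The last part is arbitrarily small for large $\beta$.
Lemma \ref{pair} applies to the others, with the two particles interchanged when $s<0$.

Up to $o(1)$, the parts with $|s|\le1$ evolve into states outside $\mathcal{O}$.
The parts with $|s|\ge1$ evolve into states with exactly one particle beyond $2kt$ and exactly one beyond $-2kt$.
Using Eq.\ (\ref{slow}) we obtain, uniformly for $1\le t\le T(k)$,
\begin{equation}
 1_{\mathcal{O}}\Psi(t)=k^{-3/2}e^{-it\cH'}\sum_{i<j}(g'_{ij}-g_{ij})\,\Phi_k^{ij}[\chi_>,\gamma_{ij}\Psi]+o(k^{-3/2}),
 \qquad\hat\chi_>(s)=\frac{1_{|s|>1}}{2\sqrt{2\pi}\,s^2}. \label{outgoing}
\end{equation}
This also proves the last statement of the theorem.

Terms belonging to different pairs become orthogonal as $k\to\infty$, since some particle has momentum of order $k$ in one term and of order one in the other.
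As $\|\chi_>\|^2=1/12\pi$, the probability of $\mathcal{O}$ is $(\cC_*+o(1))/6\pi k^3$.
Counting two particles for each such event gives Eq.\ (\ref{law}). \qed

\section{Finite well} \label{sec_well}

\subsection{The long-time limit}

The square well of Ref.\ \cite{DK} belongs to case (a), where Eq.\ (\ref{law}) is uniform in all $t\ge1$.
If $\cC_*>0$, then for every sufficiently large $k$
\begin{equation}
 \liminf_{t\to\infty}\cN(2kt,t)>0 .
\end{equation}
A nonzero fraction of the cloud escapes ballistically, however deep the well is and however strongly the particles attract or repel after the quench.
This answers the question left open in Ref.\ \cite{DK}.

For a localized eigenstate of $\cH$, the condition $\cC_*>0$ is also necessary.
If $\cC_*=0$, then $\cH'\Psi=\cH\Psi$, and the state remains stationary.

The condition holds for a ground state of two-component fermions whenever both components are present and the coupling between them changes.
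Suppose instead that $\Psi$ vanished on all contact planes.
Its restriction to a suitable left-to-right sequence of spins would then be a nonzero element of $H^1$ with the same symmetry and energy, and hence another ground state.
That state would solve the non-interacting Schr\"odinger equation while vanishing on an open set, contradicting unique continuation.

\subsection{Pair correlations}

Ref.\ \cite{DK} found numerically that when one of two particles is in a scattering state, the other often is too.
Theorem \ref{thm1} shows that this correlation becomes perfect at high velocity, for any $N$ and any final coupling with $\cC_*>0$.
Given a particle beyond $2kt$, the probability of finding exactly one partner beyond $-2kt$ tends to one.
By Eq.\ (\ref{outgoing}), the pair $ij$ is emitted with relative weight $(g'_{ij}-g_{ij})^2\|\gamma_{ij}\Psi\|^2$.

\section{Disordered potential} \label{sec_disorder}

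A fast particle in a smooth potential is reflected very weakly, and the Born approximation need not describe this reflection \cite{Bliokh}.
We therefore bound its effect from both sides without expanding in the disorder strength.

\subsection{Free flight at high momentum} \label{sec_flight}

We first establish Eq.\ (\ref{wbounds}).
Starting from $w_0=0$, define
\[
 w_{n+1}=\frac{iw_n'-w_n^2-V}{2p}.
\]
Each $w_n$ is a polynomial in $1/p$.
The differences $d_n=w_{n+1}-w_n$ satisfy
\[
 d_0=-\frac{V}{2p},\qquad d_n=\frac{id_{n-1}'-(w_n+w_{n-1})\,d_{n-1}}{2p},
\]
and the choice $w=w_n$ in Eq.\ (\ref{wkb}) gives $\rho=-2p\,d_n$.

In case (b), induction shows that $d_n$ and each of its $x$-derivatives are $O(|p|^{-n-1})$.
Thus $w_n=O(1/k)$ and $\rho=O(k^{-n})$, and a large fixed $n$ gives Eq.\ (\ref{wbounds}).

In case (c) we let $n$ grow with $k$ and use shrinking complex strips, as in Ref.\ \cite{Neishtadt}.
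With $y_0=\xi\sqrt{(\ln k)/5}$ we have $|V|\le Bk^{1/10}$ for $|\mathrm{Im}\,x|\le y_0$.
We claim that for large $k$ and $|p|>k/20$,
\[
 |d_n|\le\frac{Bk^{1/10}}{2|p|}\,e^{-n}\qquad\text{for }|\mathrm{Im}\,x|\le y_0-40n/k .
\]
This holds for $n=0$.
If it holds up to $n-1$, then $|w_n|$ and $|w_{n-1}|$ are at most $20Bk^{-9/10}\le1$.
By Cauchy's estimate, the next step multiplies the bound by at most $(10/k)(k/40+2)<1/e$, which proves the claim.

We take $n=\lfloor ky_0/40\rfloor$.
Since $40\sqrt5<100$, we have $k^{8/5}T(k)^2e^{-n}\to0$, and Eq.\ (\ref{wbounds}) follows.
This completes the proof of Theorem \ref{thm1}.

Every realization of Eq.\ (\ref{disorder}) belongs to case (c), because $|v(x+iy)|=v(x)\,e^{y^2/2\xi^2}$.
For $k=300k_+/\xi$ and large $t$ we have $t\le T(k)$, and hence $\cN(2kt,t)\ge ck^{-3}$.
Theorem \ref{thm2}(i) now follows from $\cN(t^\nu,t)\ge\cN(2kt,t)$ and $\mathcal{M}_\mu(t)\ge(2kt)^\mu\cN(2kt,t)$.

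\subsection{Anderson localization at high energy}

For the converse we need a lower bound on backscattering.
We use the $L^2$ approach to products of random matrices, which goes back to Furstenberg \cite{Furstenberg} and was made quantitative in Ref.\ \cite{SVW}.
Extend real functions on the unit circle to the plane so that they are homogeneous of degree $-1$.
Then $(\Pi(M)\phi)(\bm n)=\phi(M^{-1}\bm n)$ is a unitary representation of $SL(2,\mathbb{R})$ on $L^2$ of the circle, taken with normalized measure $d\bm n$.

Let $V_0=\frac W2\sup_x\sum_nv(x-n)$, and let $\kappa$ be large.
We denote by $M(\lambda)$ the matrix that transfers $(u,u')$ across $[-\kappa,\kappa]$ for the equation
\begin{equation}
 u''=(V_b+\lambda v-E)\,u,\qquad|V_b(x)|\le V_0,\qquad-V_0-2\le E\le\kappa^2+1. \label{block}
\end{equation}
The real background $V_b$ is arbitrary.

\begin{lemma}\label{gap}
Let $P$ be the average of $\Pi(M(\lambda))$ over $\lambda\in[-W/2,W/2]$.
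There is $A_0\ge1$, depending only on $W$ and $\xi$, such that $\|P\|\le1-\kappa^{-A_0\kappa}$ for all large $\kappa$, uniformly in $V_b$ and $E$.
\end{lemma}

The idea is that a bump of height $\lambda\sim\kappa^2$ reflects strongly.
Analyticity in $\lambda$ then prevents the bumps of height of order one from all being too transparent.

\begin{proof}
\emph{Step 1: growth in $\lambda$.}
For complex $\lambda$, put $\omega^2=1+|E|+|\lambda|v(x)$.
By Eq.\ (\ref{block}), the logarithmic derivative of $(\omega^2|u|^2+|u'|^2)^{1/2}$ is at most $|\omega'|/\omega+C+\sqrt{|\lambda|v}$ in modulus.
Since $\omega\ge1$ is monotonic on each side of the origin, the transfer matrix across any subinterval $J$ obeys
\begin{equation}
 \|M_J(\lambda)^{\pm1}\|\le(\kappa^2+|\lambda|)^{3/2}\exp\Big(C\kappa+\int_J\sqrt{|\lambda|v}\,dx\Big). \label{growth}
\end{equation}

\emph{Step 2: a tall bump.}
Let $\lambda_*=\Lambda\kappa^2$ with $\Lambda$ large and fixed, and let $[-x_0,x_0]$ be the interval on which $\lambda_*v\ge2\kappa^2$.
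The coefficient in Eq.\ (\ref{block}) is nonnegative on this interval and at least $c\Lambda\kappa^2$ on $[-1,1]$.
The solution starting from $(1,0)$ at $-x_0$ is therefore increasing, and it grows by a factor of at least $e^{c\sqrt\Lambda\kappa}$.
Outside the interval we have $\int\sqrt{\lambda_*v}\,dx\le C\kappa$, because $v(x_0+s)\le v(x_0)e^{-s^2/2\xi^2}$ for $s\ge0$.
Applying Eq.\ (\ref{growth}) to the two outer pieces gives, for large $\kappa$,
\begin{equation}
 \|M(\lambda_*)\|\ge e^{(c\sqrt\Lambda-C)\kappa}, \label{tall}
\end{equation}
with $c$ and $C$ independent of $\Lambda$.

\emph{Step 3: smoothing.}
Let $\lambda\in[-W/2,W/2]$, and let $u$ be the solution starting from a unit vector $\bm n$.
The identity $(u\,\partial_\lambda u'-u'\partial_\lambda u)'=vu^2$ shows that the polar angle $\vartheta$ of $M(\lambda)\bm n$ satisfies
\[
 \partial_\lambda\vartheta=|M(\lambda)\bm n|^{-2}\int_{-\kappa}^\kappa vu^2\,dx .
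\]
Whenever $|u''|\le C\kappa^2|u|$, the Sobolev inequality on either unit interval $J$ ending at $x$ gives
\begin{equation}
 |u(x)|+|u'(x)|\le C\kappa^2\|u\|_{L^2(J)}. \label{sobolev}
\end{equation}
Using this at $x=0$ together with Eq.\ (\ref{growth}), we find $e^{-C\kappa}\le\partial_\lambda\vartheta\le e^{C\kappa}$.
The distribution of $\vartheta$ modulo $2\pi$ thus has a density of at most $e^{C\kappa}$.
Since $P^*\psi(\bm n)$ is the average of $\psi(M(\lambda)\bm n)$, we obtain $\|P^*\psi\|_\infty\le e^{C\kappa}\|\psi\|_2$.

\emph{Step 4: an almost constant entire function.}
Suppose that $\|P^*\psi\|>1-\varepsilon$ for a unit vector $\psi$ and some $\varepsilon<1/2$.
Put $\phi=P^*\psi/\|P^*\psi\|$, so that $\|\phi\|_\infty\le e^{C\kappa}$.
The average of $\|\Pi(M(\lambda))\phi-\psi\|^2$ is $2-2\|P^*\psi\|<2\varepsilon$.
This squared distance is therefore at most $4\varepsilon$ on a set $\Sigma\subset[-W/2,W/2]$ of length at least $W/2$.

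A change of variables on the circle gives
\[
 Y(\lambda)\equiv\|\Pi(M(\lambda))\phi\|_4^4=\int\phi(\bm n)^4\,(M(\lambda)\bm n)^{\mathsf T}M(\lambda)\bm n\;d\bm n ,
\]
and the right-hand side is entire in $\lambda$.
For $\lambda\in\Sigma$ the functions $\Pi(M(\lambda))\phi$ are bounded by $e^{C\kappa}$ and lie within $4\sqrt\varepsilon$ of each other in $L^2$.
Fixing $\lambda_0\in\Sigma$, we find
\begin{equation}
 |Y(\lambda)-Y(\lambda_0)|\le e^{C\kappa}\sqrt\varepsilon\qquad(\lambda\in\Sigma). \label{flat}
\end{equation}

On the other hand, the bound on $\|\phi\|_\infty$ implies that at least half of the weight $\phi^2d\bm n$ lies at an angle of at least $e^{-C\kappa}$ from any given line.
Choosing the line most contracted by $M(\lambda_*)$ and using the Cauchy-Schwarz inequality, we get $Y(\lambda_*)\ge e^{-C\kappa}\|M(\lambda_*)\|^2$.
Since $Y(\lambda_0)\le e^{C\kappa}$, Eq.\ (\ref{tall}) allows us to fix $\Lambda$ so that $Y(\lambda_*)-Y(\lambda_0)\ge1$.

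\emph{Step 5: comparison.}
The Remez inequality \cite{Remez} states that a polynomial of degree $d$ bounded by $m$ on a subset $\Sigma$ of an interval $J$ is bounded by $(4|J|/|\Sigma|)^dm$ on $J$.
We apply it on $J=[-\lambda_*,\lambda_*]$ to the Taylor polynomial of $Y-Y(\lambda_0)$ at zero.
By Eq.\ (\ref{growth}), this function is bounded by $e^{C_1\kappa}$ on the disk $|\lambda|\le16\lambda_*$.
The Taylor remainder on $J$ is therefore at most $2e^{C_1\kappa}(|\lambda|/16\lambda_*)^d$.
With Eq.\ (\ref{flat}) we obtain
\[
 1\le(16\lambda_*/W)^d\,e^{C\kappa}\sqrt\varepsilon+4e^{C_1\kappa}\,2^{-d}.
\]
A degree $d=O(\kappa)$ makes the last term smaller than $1/2$.
Since $\lambda_*=\Lambda\kappa^2$, it follows that $\varepsilon\ge\kappa^{-C\kappa}$, which proves the lemma.
\end{proof}

\subsection{Upper bound on transport}

We now prove Theorem \ref{thm2}(ii), by showing that momenta below a multiple of $k_-$ cannot cross a stretch of length of order $t^\nu$.
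Transfer matrices have been used to bound transport in a similar spirit in Ref.\ \cite{DT}.
For $\cT=2^j$ and $\cT/2\le t\le\cT$, set
\[
 L=(\cT/2)^\nu,\qquad\kappa=\Big\lfloor\frac{\nu\ln\cT}{3A_0\ln\ln\cT}\Big\rfloor .
\]
Then $\kappa^{A_0\kappa}\le L^{1/2}$ for large $j$.

\emph{Independent blocks.}
For each site $n\in2\kappa\mathbb{Z}$, cut off the bump $v(x-n)$ outside the block $[n-\kappa,n+\kappa]$.
The resulting one-particle Hamiltonian $\tilde h$ satisfies $\|h-\tilde h\|\le Ce^{-\kappa^2/2\xi^2}=O(\cT^{-\infty})$.
Conditionally on the amplitudes at all other sites, the transfer matrices of the blocks are independent and of the form treated in Lemma \ref{gap}.

Let $[a,b]\subset[L/2,L]$ consist of $\ell\ge L/5\kappa$ blocks, and let $\mathsf M(E)$ be its transfer matrix at energy $E$.
The constant function on the circle satisfies $\Pi(M)1\ge\|M\|^{-1}$.
For $E$ in the range (\ref{block}), independence therefore gives
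\begin{equation}
 \EE\,\|\mathsf M(E)\|^{-1}\le\EE\,\langle1|P_\ell\cdots P_1|1\rangle\le(1-L^{-1/2})^\ell\le e^{-L^{1/3}}, \label{real}
\end{equation}
where $\EE$ is the disorder average.

\emph{Complex energies.}
Let $z=E+i\eta$ with $\eta\ge0$.
Take the solution with data $(1,i)$ at $b$, and write its data at $a$ as $\alpha_+(1,i)+\alpha_-(1,-i)$.
The current $\mathrm{Im}(\bar uu')$ has derivative $-\eta|u|^2$, so $|\alpha_+|^2-|\alpha_-|^2\ge1$.
Thus $\ln|\alpha_+(z)|$ is nonnegative and harmonic in the upper half-plane, and it dominates the Poisson integral of its boundary values.

We have $\|\mathsf M(z)\|\ge|\alpha_+|$ in general, and $\|\mathsf M\|=|\alpha_+|+|\alpha_-|\le2|\alpha_+|$ on the real axis.
The Poisson kernel gives weight $1/2$ to the interval $[E-\eta,E+\eta]$.
By Jensen's inequality, $\|\mathsf M(z)\|^{-2}$ is then at most twice a weighted average of $\|\mathsf M\|^{-1}$ over that interval.
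Hence Eq.\ (\ref{real}) gives
\begin{equation}
 \EE\,\|\mathsf M(z)\|^{-2}\le2e^{-L^{1/3}} \label{complex}
\end{equation}
in the rectangle $\mathcal{R}$ defined by $-V_0-1\le E\le\kappa^2$ and $|\eta|\le1$.
Negative $\eta$ is covered by complex conjugation.

\emph{The resolvent.}
For $z\in\mathcal{R}$ with $\eta>0$, let $u_\pm$ be the solutions that are square integrable at $\pm\infty$, with unit Wronskian, and let $U_\pm=(u_\pm,u_\pm')$.
For $x''\ge x'$ the Green function factorizes, so that
\[
 \|1_{x>x''}(\tilde h-z)^{-1}1_{x<x'}\|=\|u_+\|_{L^2(x'',\infty)}\,\|u_-\|_{L^2(-\infty,x')}.
\]
The left-hand side is at most $1/\eta$, and Eq.\ (\ref{sobolev}) then gives $|U_+(x'')|\,|U_-(x')|\le C\kappa^4/\eta$.

Put $m=|U_+(b)|\,|U_-(a)|$.
Expressing $\mathsf M$ through the two solutions gives $\|\mathsf M\|\le m+|U_-(b)|\,|U_+(a)|$.
We multiply by $m$ and group the factors taken at the same point, obtaining $m\|\mathsf M\|\le C\kappa^8/\eta^2$.
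The current identity also gives $2\eta\|u_+\|^2_{L^2(b,\infty)}\le|U_+(b)|^2$, and similarly for $u_-$.
Altogether,
\begin{equation}
 \|1_{x>L}(\tilde h-z)^{-1}1_{x<L/2}\|\le\frac{m}{2|\eta|}\le\frac{C\kappa^8}{|\eta|^3\,\|\mathsf M(z)\|}. \label{resolvent}
\end{equation}

\emph{Time evolution.}
Choose a smooth function $0\le F_\kappa\le1$ that equals $1$ on $[-V_0,\kappa^2-1]$ and vanishes outside $[-V_0-1,\kappa^2]$, with derivatives bounded uniformly in $\kappa$.
Let $G_t(E)=e^{-itE}F_\kappa(E)$.
The Helffer-Sj\"ostrand formula \cite{Davies} reads
\[
 G_t(\tilde h)=\frac1\pi\int_{\mathcal{R}}\partial_{\bar z}\tilde G_t(z)\,(\tilde h-z)^{-1}\,dE\,d\eta,\qquad
 \tilde G_t(z)=F(\eta)\sum_{n=0}^3\frac{(i\eta)^n}{n!}\,G_t^{(n)}(E).
\]
Here $|\partial_{\bar z}\tilde G_t|\le C\cT^4|\eta|^3$ for $t\le\cT$.
The same formula and the resolvent identity give $\|G_t(h)-G_t(\tilde h)\|=O(\cT^{-\infty})$.
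Eqs.\ (\ref{complex}) and (\ref{resolvent}), and their analogues on the negative axis, now yield
\[
 \EE\sup_{0\le t\le\cT}\|1_{|x|>L}\,G_t(h)\,1_{|x|<L/2}\|=O(\cT^{-\infty}).
\]
By Markov's inequality and the Borel-Cantelli lemma, this supremum is almost surely below $1/\cT$ for all large $j$.
This event does not depend on the initial state.

For $g'_{ij}=0$ the evolution factorizes into the commuting operators $e^{-ith_i}$, and therefore
\[
 \|1_{|x_i|>t^\nu}\Psi(t)\|\le\|[1-F_\kappa(h_i)]\Psi\|+\|1_{|x_i|\ge L/2}\Psi\|+1/\cT .
\]
For large $\kappa$, the condition $h_i>\kappa^2-1$ implies $K>\kappa^2/2$.
The first term is thus at most $\|f(K/\kappa^2)\Psi\|$, which is $O(\kappa^{-3/2})$ by Lemma \ref{fast}.
The second term is $O(L^{-3/2})$ by Eq.\ (\ref{initial}).
Hence $\cN(t^\nu,t)\le Ck_-^{-3}$.

Finally, we write $\mathcal{M}_\mu(t)=\int_0^\infty\mu x^{\mu-1}\cN(x,t)\,dx$.
We use $\cN\le N$ for $x<\sqrt t$, the bound just proved with $\nu=1/2$ for $\sqrt t\le x\le2k_-t$, and Eq.\ (\ref{apriori}) beyond.
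The result is $\mathcal{M}_\mu(t)\le Nt^{\mu/2}+Ct^\mu k_-^{\mu-3}$, which completes the proof of Theorem \ref{thm2}. \qed

\section{Conclusions} \label{sec_conclusions}

We have shown that a sudden change of a contact interaction in one dimension emits fast pairs according to the universal law (\ref{law}).
The initial state and the two sets of couplings enter only through the number $\cC_*$.
In a finite well, an eigenstate is either unaffected by the quench or loses a nonzero fraction of its particles, also when the final Hamiltonian is interacting and non-integrable.

In correlated disorder the results correct the picture of Ref.\ \cite{DK}, in which a fixed fraction of the wave packet is delocalized.
After the interaction is switched off, the fraction beyond any power of $t$ tends to zero, as $(\ln t)^{-3+o(1)}$.
The spreading is nevertheless almost ballistic, because the population of a momentum $k$ falls only algebraically while its time of free flight grows faster than exponentially.

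Some limitations remain.
The two bounds in Theorem \ref{thm2} differ by a power of $\ln\ln t$, and the upper bound is proved only for a non-interacting final Hamiltonian.
The particle number is fixed, and we have not estimated how large $k$ must be for Eq.\ (\ref{law}) to be accurate.
We have also assumed zero range and an instantaneous quench.
With a range $r_0$ and a switching time $t_s$, the tail is expected to end near the smaller of $1/r_0$ and $t_s^{-1/2}$ \cite{DK,Corson}, and the results can apply only while the relevant momenta stay below this cutoff.
In the disordered case those momenta grow only logarithmically with time.

\end{document}
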